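# A short proof of quadratic mixing for the Lee–Sidford Dikin walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that the Gaussian Dikin walk with the Lee–Sidford metric mixes in $\widetilde O(d^2)$ steps. The result holds in $\chi^2$-divergence, for every exponential target on a polytope in $\mathbb R^d$ with $m$ inequalities. The spectral gap obtained is $\Omega(1/(d^2\log^6 m))$. The proof never differentiates the Lewis weights or the metric, and it does not follow them along the proposal segment. Instead we solve one linear system to guess the weights at the proposed point, and a monotonicity inequality shows that the guess is accurate in $\ell_1$.

## 1. Introduction

### 1.1 The walk

Let $K=\{x\in\mathbb R^d: a_i\cdot x\ge b_i,\ 1\le i\le m\}$ be bounded and full-dimensional, with all $a_i\ne0$. In particular $m\ge d+1$. Fix $p\ge4$. For $x\in\operatorname{int}K$ put $a_i(x)=a_i/(a_i\cdot x-b_i)$. The *$\ell_p$ Lewis weights* $w_i(x)$ are the unique positive numbers [Le, CP, LS] such that

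$$
g(x):=\sum_i w_i(x)^{1-2/p}\,a_i(x)a_i(x)^{\mathsf T}
\quad\text{satisfies}\quad
a_i(x)^{\mathsf T}g(x)^{-1}a_i(x)=w_i(x)^{2/p}\ \text{ for all } i. \tag{1}
$$

The matrix $g(x)$ is the *Lee–Sidford metric*. Write $\|u\|_x^2=u^{\mathsf T}g(x)u$.

The target is $\pi(dx)\propto e^{-\vartheta\cdot x}\mathbf 1_K(x)\,dx$, with $\vartheta\in\mathbb R^d$ arbitrary. For a radius $r>0$ put $\eta=r/\sqrt d$, and let $q_x$ be the density of $\mathcal N(x,\eta^2g(x)^{-1})$.

The *lazy Dikin walk* stays at $x$ with probability $1/2$. Otherwise it draws $z\sim q_x$. It rejects $z\notin\operatorname{int}K$, and accepts $z\in\operatorname{int}K$ with probability

$$
\min\Big\{1,\ e^{-\vartheta\cdot(z-x)}\,\frac{q_z(x)}{q_x(z)}\Big\}.
$$

Its kernel $P$ is reversible with respect to $\pi$. Let $\mu_T=\mu_0P^T$, and $\chi^2(\mu\|\pi)=\int(d\mu/d\pi-1)^2\,d\pi$.

### 1.2 Results

All constants $c,c_0,c_1,C$, and those implicit in $\lesssim$, are positive and universal.

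**Theorem 1 (mixing).** If $0<r\le c_0/(p^2\log 2m)$, then $P$ has spectral gap at least

$$
\gamma=\frac{c\,r^2}{d^2\,(m/d)^{2/p}}.
$$

For every $\mu_0$ with $\chi^2(\mu_0\|\pi)<\infty$ and every $T\ge0$, we have $\chi^2(\mu_T\|\pi)\le e^{-\gamma T}\chi^2(\mu_0\|\pi)$.

The main step is to control the reverse proposal from every starting point.

**Theorem 2 (reverse proposal).** Let $0<\varepsilon\le1/2$ and $0<r\le c_1\varepsilon^2/(p^2\log 2m)$. For every $x\in\operatorname{int}K$, with probability at least $1-\varepsilon$ a proposal $z\sim q_x$ satisfies

$$
z\in\operatorname{int}K,\qquad
\big|\|z-x\|_z^2-\|z-x\|_x^2\big|\le\frac{\varepsilon r^2}{d},\qquad
\Big|\log\frac{q_z(x)}{q_x(z)}\Big|\le\varepsilon .
$$

The walk with the rescaled metric $Lg$ and radius $\varrho$ is the walk above with $r=\varrho/\sqrt L$. Also $(m/d)^{2/p}\le e$ when $p\ge2\log m$. So Theorem 1 gives the following.

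**Corollary 3.** Let $p=4+2\log 2m$, and let $L$ be any number with $L\ge p^4\log^2(2m)$. Run the lazy Dikin walk with metric $Lg$ and the universal radius $c_0$. For every $\vartheta$, every $\mu_0$ with finite $\chi^2$-divergence and every $\delta\in(0,1)$, we have $\chi^2(\mu_T\|\pi)\le\delta$ whenever

$$
T\ge C\,d^2L\,\log\frac{1+\chi^2(\mu_0\|\pi)}{\delta}.
$$

These statements contain both main theorems of Lu [Lu].

- Put $\Lambda_\varepsilon=1+\log(2(m+d+1)/\varepsilon)$. Theorem 1.2 of [Lu] asserts the first two conclusions of Theorem 2, with $2\varepsilon r^2/d$ in the second, for $\varepsilon<1/4$ and $r\le c_{\rm asc}\varepsilon^3(p\Lambda_\varepsilon)^{-C_{\rm asc}}$. Theorem 2 gives this with $c_{\rm asc}=c_1$ and $C_{\rm asc}=2$.
- Theorem 1.3 of [Lu] is Corollary 3 for one particular scaling $L_{m,d}$, defined from $c_{\rm asc}$ and $C_{\rm asc}$. One may always assume $c_{\rm asc}\le1\le C_{\rm asc}$. Then $L_{m,d}\ge p^3(p\Lambda_{1/20})^2\ge p^4\log^2(2m)$, so Corollary 3 applies.

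### 1.3 Previous work

Kannan and Narayanan [KN] introduced the Dikin walk and proved an $\widetilde O(md)$ bound for the logarithmic barrier. Sachdeva and Vishnoi [SV] simplified that analysis. Chen, Dwivedi, Wainwright and Yu [CDWY] obtained $\widetilde O(d^{5/2})$ with approximate John weights and conjectured a quadratic bound.

Laddha, Lee and Vempala [LLV] introduced strong self-concordance and proved it for the Lee–Sidford metric. The remaining obstacle was the second conclusion of Theorem 2, called *average self-concordance* after Kook and Vempala [KV]. Kook [Ko] proved $\widetilde O(d^{9/4})$ and explained the gaps in earlier claims of a quadratic bound.

The quadratic bound was proved in 2026.

- **Lu** [Lu] extends a moving frame for the Lewis weights to complex time and bounds derivatives of all orders. He then proves an all-order Wiener-chaos inequality and sums an expansion of logarithmic length.
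- **Chen and Kook** [CK, Theorem 2 and Corollary 4] prove the $\chi^2$ bound by verifying five conditions on the metric. These are strong self-concordance, symmetry, a mixed-trace bound, lower-trace self-concordance, and a fourth-order bootstrap condition. The last controls the second derivative of the metric along the proposal segment by a Grönwall argument. This is the simplest earlier proof of the $\chi^2$ bound that I know.
- The same paper [CK, Theorem 1] has another argument that uses only first derivatives and covers more metrics. It controls acceptance only at most points. It therefore gives a total-variation bound, with a radius depending on the start and the accuracy, rather than a spectral gap.

Chen and Kook also report a concurrent preprint of Song and Zhang claiming a $d^2$ bound. I know it only through that report and make no comparison with it.

### 1.4 What is new

The rate $\widetilde O(d^2)$ is not new. The contribution is the proof, which replaces the differential analysis of the metric by two short deterministic statements.

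- **Lemma 4.** If positive weights satisfy the Lewis equations up to relative error $\delta$, then they are within $O(\delta d)$ of the true solution in a weighted $\ell_1$ norm.
- **Proposition 5.** Consequently, the weights at a nearby point equal an affine function of the displacement plus a remainder that is small in this norm.

The choice of norm matters. The known coordinatewise stability estimate for approximate Lewis weights loses a factor $\sqrt d$ ([FLPS, Lemma 14]; see also [GSZ]). The Metropolis ratio needs only the $\ell_1$ error, and there the loss does not occur.

Proposition 5 alone controls the reverse quadratic form, the determinant ratio and the overlap of nearby proposals. We use no form of self-concordance, no convexity of $x\mapsto\log\det g(x)$, and no smoothness of the weights.

The remaining steps are standard, and we include them in full. The conductance argument follows [KN, SV, LLV]. The use of the Poincaré inequality for the cubic term, and the half-space argument for the linear potential, are as in [Lu].

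### 1.5 External facts

Besides the existence and uniqueness of the weights in (1), which are needed to define the walk, we use four classical facts.

- **Gaussian Poincaré inequality.** For a polynomial $f$ and $h\sim\mathcal N(0,I)$, we have $\operatorname{Var}f(h)\le\mathbb E|\nabla f(h)|^2$.
- **Pinsker's inequality.** $d_{\rm TV}^2\le D_{\rm KL}/2$.
- **Cross-ratio isoperimetry** [LV, Theorem 2.5]. For distinct $x,x'\in\operatorname{int}K$, let $u,v$ be the endpoints of the chord through them, in the order $u,x,x',v$. Put $d_K(x,x')=\frac{|x-x'|\,|u-v|}{|u-x|\,|x'-v|}$. For a log-concave probability measure $\pi$ with support $K$ and a measurable partition $K=S_1\sqcup S_2\sqcup S_3$, we have $\pi(S_3)\ge d_K(S_1,S_2)\,\pi(S_1)\pi(S_2)$.
- **Cheeger's inequality** [LaS]. If a reversible kernel satisfies $\int_SP(x,S^c)\,d\pi\ge\Phi\,\pi(S)$ whenever $\pi(S)\le1/2$, then its spectral gap is at least $\Phi^2/8$.

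## 2. The metric near a point

### 2.1 Normalization

An invertible affine change of variables leaves the Lewis weights, the local norms and the ratios $q_z(x)/q_x(z)$ unchanged, and it maps proposals to proposals. So, given a base point $x$, we may assume $x=0$ and $g(0)=I$.

Write $w_i=w_i(0)$. By (1), $a_i(0)=w_i^{1/p}k_i$ for unit vectors $k_i$, and

$$
\sum_iw_ik_ik_i^{\mathsf T}=I,\qquad\text{hence}\qquad\sum_iw_i=d,\quad w_i\le1 .
$$

For $y\in\mathbb R^m$ define

$$
\|y\|_w^2=\sum_iw_iy_i^2,\qquad G(y)=\sum_iw_iy_i\,k_ik_i^{\mathsf T}.
$$

Let $s_i(z)=a_i(0)\cdot z$. The $i$-th slack at $z$ is $1+s_i(z)$ times the $i$-th slack at $0$, and

$$
|s_i(z)|\le|k_i\cdot z|\le|z|,\qquad\|s(z)\|_w\le|z|. \tag{2}
$$

Put $\beta=p/2-1$, so that $1\le p/4\le\beta\le p/2$. For a positive vector $y$ define

$$
\tau_i(y)=k_i^{\mathsf T}G(y)^{-1}k_i,\qquad\Psi_i(y)=\log y_i-\beta\log\tau_i(y).
$$

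For $z\in\operatorname{int}K$ set $y_i(z)=(w_i(z)/w_i)^{1-2/p}(1+s_i(z))^{-2}$. At the point $z$, (1) says that $g(z)=G(y(z))$ and $\tau_i(y(z))=(w_i(z)/w_i)^{2/p}(1+s_i(z))^2$. Eliminating $w_i(z)$ gives

$$
g(z)=G(y(z)),\qquad\Psi_i(y(z))=-p\log(1+s_i(z)). \tag{3}
$$

### 2.2 Stability in $\ell_1$

**Lemma 4.** Let $y,y'$ be positive vectors with $\|\Psi(y)-\Psi(y')\|_\infty\le\delta$, where $0<\delta\le1/4$. Then

$$
\sum_iw_i\,\tau_i(y')\,|y_i-y_i'|\le6\delta d .
$$

*Proof.* Write $G,\tau_i$ and $G',\tau_i'$ for the quantities at $y$ and $y'$. Let $\theta_1,\dots,\theta_d>0$ be the eigenvalues of $G'^{-1}G$. Then

$$
\sum_iw_i(y_i-y_i')(\tau_i-\tau_i')
=\operatorname{tr}\big[(G-G')(G^{-1}-G'^{-1})\big]
=\sum_j\big(2-\theta_j-\theta_j^{-1}\big)\le0 . \tag{4}
$$

Put

$$
u_i=\log\frac{y_i}{y_i'},\qquad v_i=\log\frac{\tau_i}{\tau_i'},\qquad D_i=w_i\tau_i'|y_i-y_i'|,\qquad\kappa=\frac\delta\beta\le\frac14 .
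$$

The $i$-th term on the left of (4) equals $D_i\operatorname{sgn}(u_i)(e^{v_i}-1)$. The hypothesis says $|u_i-\beta v_i|\le\delta$, so $\operatorname{sgn}(u_i)\,v_i\ge(|u_i|-\delta)/\beta$. Call $i$ *large* if $|u_i|>2\delta$, and *small* otherwise.

- If $i$ is large, then $\operatorname{sgn}(u_i)v_i\ge\kappa$, so the term is at least $(1-e^{-\kappa})D_i$.
- If $i$ is small, then $\operatorname{sgn}(u_i)v_i\ge-\kappa$, so the term is at least $-(e^\kappa-1)D_i$.

Therefore (4) gives $\sum_{\rm large}D_i\le e^\kappa\sum_{\rm small}D_i$.

For small $i$ we have $D_i\le(e^{2\delta}-1)\,w_iy_i'\tau_i'$. Moreover $\sum_iw_iy_i'\tau_i'=\operatorname{tr}(G'G'^{-1})=d$. Hence

$$
\sum_iD_i\le(1+e^{1/4})(e^{2\delta}-1)\,d\le6\delta d.\qquad\blacksquare
$$

Inequality (4) is the monotonicity of the gradient of $-\log\det$. The same convexity underlies the variational descriptions of Lewis weights in [CP, LS, FLPS].

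### 2.3 A linear guess

For $z\in\mathbb R^d$, define $\lambda=\lambda(z)\in\mathbb R^m$ by the linear system

$$
\lambda_i+\beta\,k_i^{\mathsf T}G(\lambda)k_i=-p\,s_i(z),\qquad1\le i\le m. \tag{5}
$$

This is the formal linearization of (3) at $y=\mathbf 1$. It corresponds to the first-derivative formula of Lee and Sidford [LS], but here it is only a definition.

Multiply the left side of (5) by $w_i\lambda_i$ and sum over $i$. The result is $\|\lambda\|_w^2+\beta\|G(\lambda)\|_{\rm F}^2$. So the system is nonsingular, and $\lambda(z)$ is well defined and linear in $z$. By (2) and Cauchy–Schwarz,

$$
\|\lambda\|_w^2+\beta\|G(\lambda)\|_{\rm F}^2\le p\,|z|\,\|\lambda\|_w .
$$

This gives $\|\lambda\|_w\le p|z|$ and $\beta\|G(\lambda)\|_{\rm F}^2\le p^2|z|^2/4$. Also (5) gives $|\lambda_i|\le p|z|+\beta\|G(\lambda)\|_{\rm F}$. Since $p/4\le\beta\le p/2$ and $p\ge4$, we obtain

$$
\|\lambda(z)\|_w\le p|z|,\qquad
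\|G(\lambda(z))\|_{\rm F}\le\sqrt p\,|z|,\qquad
|\lambda_i(z)|\le p^{3/2}|z|. \tag{6}
$$

We measure displacements in the norm

$$
N(z)=\max_i\ \max\big\{|k_i\cdot z|,\ p^{-3/2}|\lambda_i(z)|\big\}.
$$

By (6), $N$ is the largest absolute value of $2m$ linear forms, each of Euclidean norm at most $1$. Thus $N(z)\le|z|$ for all $z$. For a standard Gaussian vector $h$, however, $N(h)$ is typically only $O(\sqrt{\log m})$.

**Proposition 5.** If $N(z)\le1/(3p^2)$, then $z\in\operatorname{int}K$ and

$$
g(z)=I+G(\lambda(z))+G(\xi)\qquad\text{for some $\xi\in\mathbb R^m$ with}\qquad
\sum_iw_i|\xi_i|\le14\,p^4d\,N(z)^2 .
$$

*Proof.* Assume $z\ne0$ and put $t=p^{3/2}N(z)\le1/6$. Then $|s_i|\le t$ and $|\lambda_i|\le t$ for all $i$. So $z\in\operatorname{int}K$, and $y'=\mathbf 1+\lambda$ is positive. We check that $y'$ almost solves (3).

Let $M=G(\lambda)$ and $M_i=k_i^{\mathsf T}Mk_i$. Then $G(y')=I+M$ and $-tI\preceq M\preceq tI$. Hence $(I+M)^{-1}\preceq I-M+2t^2I$. Using Cauchy–Schwarz for the lower bound on $\tau_i(y')$,

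$$
e^{-M_i}\le\frac1{1+M_i}\le\tau_i(y')\le1-M_i+2t^2\le e^{-M_i+2t^2}.
$$

Thus $|\log\tau_i(y')+M_i|\le2t^2$ and $\tau_i(y')\ge6/7$. By (3),

$$
\Psi_i(y')-\Psi_i(y(z))=\log(1+\lambda_i)-\beta\log\tau_i(y')+p\log(1+s_i).
$$

Recall that $|\log(1+a)-a|\le a^2$ for $|a|\le1/2$. So the right side is within $(1+2\beta+p)t^2\le2pt^2$ of $\lambda_i+\beta M_i+ps_i$, which is zero by (5).

Apply Lemma 4 with $\delta=2pt^2=2p^4N(z)^2\le2/9$. The vector $\xi=y(z)-y'$ satisfies

$$
\sum_iw_i|\xi_i|\le\tfrac76\cdot6\delta d=14\,p^4d\,N(z)^2.\qquad\blacksquare
$$

In particular $g$ is continuous, so the kernel $P$ is measurable. We use the remainder through the following bounds, which are immediate from the triangle inequality:

$$
\|G(\xi)\|_{\rm F}\le\sum_iw_i|\xi_i|,\qquad
|\operatorname{tr}G(\xi)|\le\sum_iw_i|\xi_i|,\qquad
|h^{\mathsf T}G(\xi)h|\le N(h)^2\sum_iw_i|\xi_i|. \tag{7}
$$

Applying the inequality $|\log(1+a)-a|\le a^2$ to eigenvalues also gives

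$$
|\log\det(I+E)-\operatorname{tr}E|\le\|E\|_{\rm F}^2\qquad\text{for symmetric $E$ with }\|E\|_{\rm F}\le1/2. \tag{8}
$$

## 3. Proof of Theorem 2

Normalize at $x$. Then $z=\eta h$ with $h\sim\mathcal N(0,I)$, and $d\eta^2=r^2$. For $z\in\operatorname{int}K$ put $E=g(z)-I$, so that

$$
\|z\|_z^2-\|z\|_0^2=\eta^2\,h^{\mathsf T}Eh,\qquad
2\log\frac{q_z(0)}{q_0(z)}=\log\det(I+E)-h^{\mathsf T}Eh. \tag{9}
$$

**Three moment bounds.** A union bound gives $\mathbb P(N(h)>t)\le4m\,e^{-t^2/2}$. Integrating this tail gives

$$
\mathbb E\,N(h)^4\lesssim\log^2(2m).
$$

The linear part of $E$ enters (9) through two polynomials:

$$
f_1(h)=\operatorname{tr}G(\lambda(h))=\sum_iw_i\lambda_i(h),\qquad
f_3(h)=h^{\mathsf T}G(\lambda(h))h=\sum_iw_i\lambda_i(h)(k_i\cdot h)^2 .
$$

For a unit vector $u$, Cauchy–Schwarz and (6) give

$$
\sum_iw_i|\lambda_i(u)|\le p\sqrt d,\qquad\sum_iw_i|k_i\cdot u|\le\sqrt d.
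$$

The first inequality shows that the linear form $f_1$ has $\mathbb Ef_1^2\le p^2d$. The two together show that

$$
|u\cdot\nabla f_3(h)|
=\Big|\sum_iw_i\lambda_i(u)(k_i\cdot h)^2+2\sum_iw_i\lambda_i(h)(k_i\cdot h)(k_i\cdot u)\Big|
\le3p^{3/2}\sqrt d\,N(h)^2 .
$$

Since $f_3$ is odd, it has mean zero. The Poincaré inequality therefore gives $\mathbb Ef_3^2\lesssim p^3d\log^2(2m)$.

**Conclusion.** Define the nonnegative random variable

$$
X=3p^2\eta N(h)+\eta\big(|f_3(h)|+|f_1(h)|+\sqrt p\,|h|\big)+14p^4r^2N(h)^2\big(N(h)^2+2\big).
$$

Let $\alpha=rp^2\log2m\le c_1\varepsilon^2$. The moment bounds and $\mathbb E|h|\le\sqrt d$ give $\mathbb EX\lesssim\alpha+\alpha^2$. Choose $c_1\le1$ small enough that $\mathbb EX\le\varepsilon^2$. By Markov's inequality, $X\le\varepsilon$ with probability at least $1-\varepsilon$.

On this event $N(z)\le1/(3p^2)$, so Proposition 5 applies. It gives $z\in\operatorname{int}K$ and

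$$
E=\eta\,G(\lambda(h))+G(\xi),\qquad\sum_iw_i|\xi_i|\le14p^4r^2N(h)^2.
$$

By (6) and (7),

$$
|h^{\mathsf T}Eh|+|\operatorname{tr}E|+\|E\|_{\rm F}\le X\le\varepsilon .
$$

The other two conclusions now follow from (8) and (9). $\blacksquare$

## 4. Proof of Theorem 1

Take $c_0=c_1/400$. Then Theorem 2 applies with $\varepsilon=1/20$, and $rp^2\le1/400$.

**Lemma 6.** If $x,x'\in\operatorname{int}K$ and $\|x'-x\|_x\le\eta/10$, then $d_{\rm TV}(P(x,\cdot),P(x',\cdot))\le7/8$.

*Proof.* Normalize at $x$. Then $N(x')\le|x'|\le\eta/10$, so Proposition 5 applies at $x'$. By (6) and (7), the matrix $E=g(x')-I$ satisfies

$$
\|E\|_{\rm F}\le\sqrt p\,r+p^4r^2\le1/10.
$$

The formula for the relative entropy of two Gaussians, together with (8), gives

$$
2D_{\rm KL}(q_x\|q_{x'})=\operatorname{tr}E-\log\det(I+E)+\eta^{-2}x'^{\mathsf T}(I+E)x'\le0.01+0.011 .
$$

By Pinsker's inequality, $d_{\rm TV}(q_x,q_{x'})\le1/10$.

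Let $H=\{z:\vartheta\cdot z\le\min(\vartheta\cdot x,\vartheta\cdot x')\}$. By symmetry of the Gaussian, one of $q_x,q_{x'}$ gives $H$ mass at least $1/2$. Hence $\int_H\min(q_x,q_{x'})\ge\frac12-\frac1{10}$.

Remove from $H$ the exceptional sets of Theorem 2 for the starting points $x$ and $x'$. The remaining set $H'\subset\operatorname{int}K$ satisfies

$$
\int_{H'}\min(q_x,q_{x'})\ge\frac12-\frac1{10}-\frac2{20}=\frac3{10}.
$$

A proposal in $H'$ is accepted with probability at least $e^{-1/20}$, whether it is made from $x$ or from $x'$. So the two lazy transition laws have common mass at least $\frac12\cdot e^{-1/20}\cdot\frac3{10}>\frac18$. $\blacksquare$

**Local norm and cross-ratio.** Let $x\ne x'$ be interior points, with chord endpoints $u,v$ as in Section 1.5. The definition of $d_K$ gives

$$
d_K(x,x')\ge\frac{|x-x'|}{\min(|x-u|,|x-v|)}.
$$

So both points $x\pm(x'-x)/d_K(x,x')$ lie in $K$. This means that $|a_i(x)\cdot(x'-x)|\le d_K(x,x')$ for all $i$. By (1), Hölder's inequality and $\sum_iw_i(x)=d$,

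$$
\|x'-x\|_x^2\le d_K(x,x')^2\sum_iw_i(x)^{1-2/p}\le\nu\,d_K(x,x')^2,\qquad\nu:=d\,(m/d)^{2/p}. \tag{10}
$$

**Conductance.** Let $S\subset\operatorname{int}K$ have $0<\pi(S)\le1/2$, and write $S^c=\operatorname{int}K\setminus S$. By reversibility,

$$
Q:=\int_SP(x,S^c)\,d\pi=\int_{S^c}P(x,S)\,d\pi.
$$

Define

$$
S_1=\{x\in S:P(x,S^c)<\tfrac1{16}\},\qquad
S_2=\{x\in S^c:P(x,S)<\tfrac1{16}\},\qquad
S_3=K\setminus(S_1\cup S_2).
$$

Since $\pi(\partial K)=0$, we have $2Q\ge\pi(S_3)/16$.

If $x\in S_1$ and $x'\in S_2$, then $P(x,S)-P(x',S)>7/8$. Lemma 6 and (10) then give

$$
d_K(x,x')\ge\Delta:=\frac{\eta}{10\sqrt\nu}.
$$

We claim that $\pi(S_3)\ge\Delta\pi(S)/8$. This is clear if $\pi(S_3)\ge\pi(S)/2$, because $\Delta\le1$. Otherwise $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge1/4$, and the claim follows from cross-ratio isoperimetry. Hence $Q\ge\Delta\pi(S)/256$.

**Contraction.** By Cheeger's inequality, the spectral gap of $P$ is at least

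$$
\gamma=\frac18\Big(\frac\Delta{256}\Big)^2=\frac{c\,r^2}{d^2\,(m/d)^{2/p}} .
$$

Because $P$ is lazy, its spectrum on $L^2(\pi)$ lies in $[0,1]$. The function $f=d\mu_0/d\pi-1$ has mean zero, and reversibility gives $d\mu_T/d\pi-1=P^Tf$. Therefore

$$
\chi^2(\mu_T\|\pi)=\|P^Tf\|_{L^2(\pi)}^2\le(1-\gamma)^{2T}\|f\|_{L^2(\pi)}^2\le e^{-\gamma T}\chi^2(\mu_0\|\pi).\qquad\blacksquare
$$

As in [Lu], the bound counts steps of the chain with exact Lewis weights. The logarithmic factors have not been optimized.

## References

- [CDWY] Y. Chen, R. Dwivedi, M. J. Wainwright and B. Yu. Fast MCMC sampling algorithms on polytopes. *J. Mach. Learn. Res.* 19 (2018).
- [CK] Y. Chen and Y. Kook. On two proofs of $d^2$ mixing of weighted Dikin walks. arXiv:2608.28566 (2026).
- [CP] M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. *STOC* 2015.
- [FLPS] M. Fazel, Y. T. Lee, S. Padmanabhan and A. Sidford. Computing Lewis weights to high precision. *SODA* 2022; arXiv:2110.15563.
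- [GSZ] S. Gribling, A. Sidford and C. Zhang. Computing Lewis weights to high precision using local relative smoothness. arXiv:2606.29186 (2026).
- [KN] R. Kannan and H. Narayanan. Random walks on polytopes and an affine interior point method for linear programming. *Math. Oper. Res.* 37 (2012).
- [Ko] Y. Kook. Beyond the $d^{2.5}$-mixing bound for Dikin walks on polytopes. arXiv:2607.13943 (2026).
- [KV] Y. Kook and S. Vempala. Gaussian cooling and Dikin walks: the interior-point method for logconcave sampling. *COLT* 2024.
- [LaS] G. F. Lawler and A. D. Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. *Trans. Amer. Math. Soc.* 309 (1988).
- [Le] D. R. Lewis. Finite dimensional subspaces of $L_p$. *Studia Math.* 63 (1978).
- [LLV] A. Laddha, Y. T. Lee and S. Vempala. Strong self-concordance and sampling. *STOC* 2020.
- [LS] Y. T. Lee and A. Sidford. Solving linear programs with $\sqrt{\rm rank}$ linear system solves. arXiv:1910.08033 (2019).
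- [Lu] Y. Lu. Quadratic mixing for the Lee–Sidford Dikin walk. arXiv:2610.22374 (2026).
- [LV] L. Lovász and S. Vempala. The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007).
- [SV] S. Sachdeva and N. K. Vishnoi. The mixing time of the Dikin walk in a polytope: a simple proof. *Oper. Res. Lett.* 44 (2016).
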